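\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\con}{\mathsf{con}}
\DeclareMathOperator{\nub}{\mathsf{nub}}
\newcommand{\cj}[2]{{}^{#1}{#2}}
\def\ZZ{\mathbb Z}
\def\triv{\{1\}}

\begin{document}

\title[The Nub and the Scale]{The Nub and the Scale in Compactly Generated Simple Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compactly generated, topologically simple, totally disconnected, locally compact group that has a non-trivial contraction group is shown to have an element with scale greater than~$1$. Two open questions about the non-discrete groups of this kind, whether one can be uniscalar and whether one can have trivial Tits core, are therefore equivalent.

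More precisely, if some element normalizes a compact, open subgroup and has non-trivial nub, then there is a discrete free subgroup of rank~$2$ in which every non-identity element has scale greater than~$1$. When the group is abstractly simple, the element may be replaced by an arbitrary subgroup. The proof rests on a criterion that detects non-triviality of the scale from finitely many conditions on finite groups.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The scale and the contraction groups of the elements of a totally disconnected, locally compact group, introduced and studied in \cite{Wi94,Wi01,BW}, take over some of the work done in Lie theory by eigenvalues and unipotent radicals. They are most needed for the class $\mathcal S$ of such groups that are non-discrete, compactly generated and topologically simple, which are basic pieces in the decomposition theory, see \cite{CM11,CW}. Two questions about this class are open. The first is whether a group in $\mathcal S$ can be \emph{uniscalar}, meaning that every element has scale~$1$ or, equivalently, that every closed subgroup is unimodular, see \cite[Section~5]{CM18}. The second is whether a group in $\mathcal S$ can be \emph{anisotropic}, meaning that all contraction groups are trivial, see \cite{CRW14} and \cite[Question~3]{CRW2}.

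Anisotropic groups are uniscalar, and the \emph{nub} of \cite{Nub} measures the failure of the converse: a uniscalar group is anisotropic exactly when all its elements have trivial nub. For example, if $F$ is a non-trivial finite group, then $F^{\ZZ}\rtimes\ZZ$ is uniscalar and the nub of the shift is $F^{\ZZ}$.

The aim of this paper is to show that nothing like this example can occur in $\mathcal S$. Theorem~\ref{thm:main} states that, \emph{if an element of $G\in\mathcal S$ normalizes a compact, open subgroup and has non-trivial nub, then $G$ contains a discrete free group of rank~$2$ all of whose non-identity elements have scale greater than~$1$}. It follows that \emph{a group in $\mathcal S$ is uniscalar if and only if it is anisotropic}, and that no non-trivial, compactly generated, uniscalar group is topologically generated by its contraction groups. Theorem~\ref{thm:abstract} goes further for abstractly simple $G$ by treating the nub of any subgroup that normalizes a compact, open subgroup. Nothing is assumed about the local structure of $G$ in these results. They make the two questions one, but they do not answer it: whether $\mathcal S$ contains an anisotropic group is not decided here.

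The difficulty in producing an element with scale greater than~$1$ is that all of its powers have to be controlled. Section~\ref{sec:local} gives a criterion which reduces this to two conditions on any five consecutive terms of a periodic sequence of compact, open subgroups. In Section~\ref{sec:mixing} these conditions are verified for a random product, assuming that the group contains a sequence of elements that mixes a compact, open subgroup while displacing it by a bounded amount. Section~\ref{sec:simple} obtains such a sequence from finitely many conjugates of a nub. The abstract form of a lemma of Tits proved in \cite[Proposition~7.1]{Nub} is used twice in that section.

The closest earlier work is that of Caprace, Reid and Willis. They show in \cite{CRW2} that a group in $\mathcal S$ with non-trivial centralizer lattice has a non-trivial contraction group. Their method is to compress open subsets of a boundary, and no such boundary is available under the present hypotheses. Two of their other ideas are borrowed in Section~\ref{sec:simple}. One, from \cite{CRW1,CRW2}, is to join conjugates of a locally normal subgroup into a commensurated subgroup and refine the topology so that it becomes open. The other, from \cite{CRW14}, is that a dense normal subgroup contains every nub. Following subgroups along a path of stabilizers, as is done in Section~\ref{sec:local}, is a long-standing method in finite group theory, see \cite{Sims,Gl}. As for the role of the hypotheses, there are non-discrete, uniscalar, topologically simple groups that are not compactly generated, \cite{Wi07}, and there are compactly generated, uniscalar groups with no compact, open, normal subgroup, \cite{KW,BM}.

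\section{The Scale, Contraction Groups and the Nub}
\label{sec:background}

Throughout, $G$ and $H$ are totally disconnected, locally compact groups and $\cj gX$ denotes $gXg^{-1}$. The \emph{core} in a group $X$ of a subgroup is the intersection of its $X$-conjugates. Finite simple groups include the cyclic groups of prime order. By the Kakutani--Kodaira Theorem, every group in $\mathcal S$ is second countable.

\subsection{Single elements}
The \emph{scale} of $g\in G$ is
$$
s(g)=s_G(g)=\min\left\{[\cj gV:\cj gV\cap V]\mid V\leq G\text{ is compact and open}\right\}.
$$
It is constant on conjugacy classes, and $s(g)=s(g^{-1})=1$ if and only if $g$ normalizes a compact, open subgroup, \cite{Wi94,Wi01}. The intersection of the subgroups that attain the minimum is $\nub(g)$. The \emph{contraction group} is $\con(g)=\{x\in G\mid \cj{g^n}x\to1\text{ as }n\to\infty\}$, and the closures of the contraction groups generate the \emph{Tits core}. The following known results will be used. References to \cite{Nub} follow the numbering of its arXiv version.

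\begin{theorem}
\label{thm:known}
Let $G$ be metrizable and let $g\in G$.
\begin{enumerate}
\item If $\con(g)$ has compact closure, then $s(g^{-1})=1$. \label{known1}
\item The nub of $g$ is the largest compact, $g$-stable subgroup having no proper, relatively open, $g$-stable subgroup. \label{known2}
\item The map $x\mapsto x^{-1}\,\cj gx$ sends $\nub(g)$ onto itself. \label{known3}
\end{enumerate}
\end{theorem}

For (\ref{known1}) see \cite[Propositions~3.16 and~3.24]{BW}, and for (\ref{known2}) and (\ref{known3}) see \cite[Theorem~4.12 and Proposition~7.1]{Nub}. The last statement has a local form.

\begin{lemma}
\label{lem:Lang}
If $W$ is a relatively open subgroup of $N=\nub(g)$, then the set $\{x^{-1}\,\cj gx\mid x\in W\}$ is a neighbourhood of $1$ in $N$.
\end{lemma}
\begin{proof}
The right action $y\cdot x=x^{-1}y\,\cj gx$ of $N$ on itself is transitive by Theorem~\ref{thm:known}(\ref{known3}). Hence $W$ has finitely many orbits. They are compact, and so each is open.
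\end{proof}

\subsection{Subgroups that normalize a compact, open subgroup}
\label{sec:flat}
Suppose that $A\leq G$ normalizes the compact, open subgroup $V$. As in \cite{Reid}, $\nub(A)$ is defined to be the intersection of all compact, open subgroups normalized by $A$. Intersecting these with $V$ and taking cores shows that $\nub(A)$ is the intersection of the $A$-stable, open, normal subgroups of $V$. In particular, it is normal in $V$.

When $A=\langle g\rangle$, this subgroup is $\nub(g)$. The description just given shows that $\nub(g)$ then contains $\con(g)$ and $\con(g^{-1})$, and that $\nub(g')=\nub(g)$ for every $g'\in gV$.

\section{A Local Criterion for the Scale}
\label{sec:local}

Given a sequence $(U_i)_{i\in\ZZ}$ of compact, open subgroups of $H$, put $U_{[a,b]}=\bigcap_{i=a}^bU_i$.

\begin{definition}
\label{defn:linked}
The sequence $(U_i)$ is \emph{linked} if the following hold for every $i$.
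\begin{description}
\item[L1] There are normal subgroups $B_i$ and $F_i$ of $U_i$ with
$$
B_i\leq U_{[i-2,i]},\qquad F_i\leq U_{[i,i+2]}\qquad\text{and}\qquad B_iF_i=U_i.
$$
\item[L2] For each normal subgroup $K$ of $U_i$,
\begin{align*}
KU_{[i,i+1]}=U_i&\implies KU_{[i,i+2]}=U_i,\\
KU_{[i-1,i]}=U_i&\implies KU_{[i-2,i]}=U_i.
\end{align*}
\end{description}
\end{definition}

The definition is unchanged when the sequence is reversed. Since $B_i$ and $F_i$ may be taken to be the cores in $U_i$ of $U_{[i-2,i]}$ and $U_{[i,i+2]}$, both conditions concern a finite quotient of $U_i$. They nevertheless control intersections of any length.

\begin{proposition}
\label{prop:global}
Let $(U_i)$ be linked and let $a\leq b$. Then:
\begin{enumerate}
\item $B_aU_{[a,b]}=U_a$ and $U_{[a,b]}F_b=U_b$; and \label{global1}
\item if $K\triangleleft U_{[a,b]}$ and $KU_{[a,b+1]}=U_{[a,b]}$, then $KU_{[a,b+2]}=U_{[a,b]}$. \label{global2}
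\end{enumerate}
\end{proposition}
\begin{proof}
It is shown first that (\ref{global1}) implies (\ref{global2}) for the same $a$ and $b$. Let $K$ be as in (\ref{global2}). Since $U_{[a,b]}F_b=U_b$, the subgroup $KF_b$ is normal in $U_b$ and satisfies $KF_bU_{[b,b+1]}=U_b$. Hence, by \textbf{L2},
$$
U_b=KF_bU_{[b,b+2]}=KU_{[b,b+2]}.
$$
Intersecting with $U_{[a,b]}$, which contains $K$, gives (\ref{global2}).

Statement (\ref{global1}) is now proved by induction on $b-a$. It follows from \textbf{L1} when $b-a\leq2$. Let $b-a\geq3$ and put $K=B_a\cap U_{[a,b-2]}$, a normal subgroup of $U_{[a,b-2]}$. The induction hypothesis gives $B_aU_{[a,b-1]}=U_a$, whence $KU_{[a,b-1]}=U_{[a,b-2]}$. Since (\ref{global2}) is already known for $a$ and $b-2$, it follows that $KU_{[a,b]}=U_{[a,b-2]}$. Therefore
$$
B_aU_{[a,b]}=B_aU_{[a,b-2]}=U_a.
$$
The other equality follows by reversing the sequence.
\end{proof}

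Note that each of the two equalities in (\ref{global1}) is needed to prove the other for the next length. The criterion is stated for a possibly coarser topology because that is how it will be applied.

\begin{theorem}
\label{thm:criterion}
Let $(U_i)$ be a linked sequence in $H$ with $U_{-1}\not\leq U_0$. Suppose that there are $h\in H$ and $l\geq1$ with $U_{i+l}=\cj h{U_i}$ for all $i$. Then $s_G(\iota(h)^{-1})>1$ for every continuous, injective homomorphism $\iota:H\to G$.
\end{theorem}
\begin{proof}
Regard $H$ as a subgroup of $G$. The compact subgroup $U_0$ is the intersection of the compact, open subgroups of $G$ containing it. Since $U_{-1}\setminus U_0$ is compact, one of these, $O$ say, satisfies $O\cap U_{-1}=U_{[-1,0]}$.

Suppose that $s_G(h^{-1})=1$. Then $V\leq\cj hV$ for some compact, open $V\leq G$, and so, for every $k\geq0$,
$$
[U_0:U_0\cap\cj{h^k}O]\leq[U_0:U_0\cap V]\,[V:V\cap O]=:c.
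$$
Choose $k$ with $j:=kl>c!$ and let $K$ be the core of $U_0\cap\cj{h^k}O$ in $U_0$. Then $[U_0:K]\leq c!$, so that $KU_{[0,i]}=KU_{[0,i+1]}$ for some $i$ with $0\leq i<c!$. This equation is equivalent to
$$
(K\cap U_{[0,i]})U_{[0,i+1]}=U_{[0,i]},
$$
and Proposition~\ref{prop:global}(\ref{global2}) shows that it then holds for all larger $i$ as well. Hence $U_{[0,j-1]}\leq KU_{[0,j]}\leq\cj{h^k}O$. Since $\cj{h^k}O\cap U_{j-1}=U_{[j-1,j]}$, it follows that $U_{[0,j-1]}\leq U_j$. Proposition~\ref{prop:global}(\ref{global1}) now gives
$$
U_{j-1}=U_{[0,j-1]}F_{j-1}\leq U_j,
$$
which contradicts $U_{-1}\not\leq U_0$.
\end{proof}

\begin{example}
{\it(a)\/} Let $H$ be the automorphism group of a regular tree of finite degree at least~$3$, and let $U_i$ be the fixator of the $i$th edge of a line. The fixators of the two half-trees at that edge satisfy \textbf{L1}, which is thus a finite version of the independence property of Tits, \cite{Tits}. Condition \textbf{L2} holds because a normal subgroup of an iterated wreath product of symmetric groups that is transitive on the first level is transitive on the second.\\
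{\it(b)\/} Condition \textbf{L1} does not suffice. In the finite group $C_2\wr C_9$, let $U_i$ consist of the elements of the base group supported on $\{i,i+1,i+2,i+3\}$. All hypotheses of Theorem~\ref{thm:criterion} other than \textbf{L2} hold.
\end{example}

\section{Mixing Sequences and Free Subgroups}
\label{sec:mixing}

Linked sequences are constructed in this section from two properties of $H$. Roughly speaking, the first supplies \textbf{L1} and the second removes the obstructions to \textbf{L2}.

\subsection{Mixing sequences and receding quotients}

\begin{definition}
\label{defn:mixing}
\begin{enumerate}
\item A set $\Delta\subset H$ has \emph{bounded displacement} if the indices $[U:U\cap\cj\delta U]$, for $\delta\in\Delta\cup\Delta^{-1}$, are bounded for one, and hence for each, compact, open subgroup $U$.
\item A sequence $(\gamma_m)$ in $H$ \emph{mixes} the compact, open subgroup $U$ if, for each open subgroup $W\leq U$ and all sufficiently large $m$,
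$$
\cj{\gamma_m}{(xW)}\cap yW\neq\emptyset\quad\text{for all }x,y\in U.
$$
\item A \emph{receding quotient} is a sequence $q=(q_k)$ of continuous homomorphisms from one compact, open subgroup $Y$ to one finite group $\Sigma$ such that, for each open subgroup $W\leq Y$, we have $q_k(W)=\Sigma$ for all sufficiently large~$k$. It is \emph{simple} if $\Sigma$ is simple.
\item An element $x\in H$ \emph{stabilizes} $q$ if there is an open subgroup $W\leq Y\cap\cj{x^{-1}}Y$ such that, for each sufficiently large $k$, there is $c_k\in\Sigma$ with
$$
q_k(\cj xy)=\cj{c_k}{q_k(y)}\quad\text{for all }y\in W.
$$
\end{enumerate}
\end{definition}

A product of finitely many sets with bounded displacement has bounded displacement. If $(\gamma_m)$ mixes $U$, then it mixes each open subgroup of $U$, and so does $(\gamma_m^{-1})$. The elements stabilizing $q$ form a subgroup, and each conjugate of this subgroup is the stabilizer of a receding quotient with the same target.

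\begin{theorem}
\label{thm:free}
Let $H$ be non-discrete and metrizable and satisfy the following.
\begin{description}
\item[M] Some compact, open subgroup is mixed by a sequence that has bounded displacement.
\item[R] For each compact, open subgroup $U$ there is a finite set $T\subset H$ such that $\langle\cj wU\mid w\in T\rangle$ stabilizes no simple receding quotient.
\end{description}
Then there are $h_1,h_2\in H$ such that $s_G(\iota(h))>1$ for every non-empty reduced word $h$ in $h_1^{\pm1},h_2^{\pm1}$ and every continuous, injective homomorphism $\iota:H\to G$. In particular, $\iota(h_1)$ and $\iota(h_2)$ freely generate a discrete subgroup of $G$.
\end{theorem}

The last assertion follows from the first because elements of compact, open subgroups have scale~$1$. The proof of the first occupies the rest of the section, and the following notation is fixed for it.

Let $(\gamma_m)$ be as in \textbf{M} and let $U$ be a \emph{proper} open subgroup of the subgroup that it mixes. Then $(\gamma_m)$ mixes $U$ and, after discarding finitely many terms,
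\begin{equation}
\label{eq:moves}
U\not\leq\cj{\gamma_m}U\quad\text{and}\quad U\not\leq\cj{\gamma_m^{-1}}U\quad\text{for every }m.
\end{equation}
Choose $T$ for $U$ as in \textbf{R}, with $1\in T$, and put $P_m=U\cap\bigcap_{w\in T}\cj{\gamma_mw}U$. By mixing, $P_mW=U$ for each open $W\leq U$ and all large $m$. Passing to a subsequence, it may therefore be supposed that
\begin{equation}
\label{eq:pairs}
P_bP_a=U\quad\text{whenever }a<b.
\end{equation}
Let $\Delta$ consist of the elements of $T$, the terms $\gamma_m$, and their inverses, and let $d$ be an upper bound for $[U:U\cap\cj\delta U]$, $\delta\in\Delta$. Call a subgroup of $H$ \emph{$l$-accessible} if it contains $\bigcap_{j=0}^l\cj{\delta_1\cdots\delta_j}U$ for some $\delta_1,\dots,\delta_l\in\Delta$.

\subsection{Random products}
The first lemma confines the obstructions to \textbf{L2} to a finite group whose order is only exponential in the length of a chain.

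\begin{lemma}
\label{lem:count}
Let $Y=Y_0\geq Y_1\geq\dots\geq Y_l$ be compact, open subgroups with $[Y_j:Y_{j+1}]\leq d$. Then $Y$ has an open, normal subgroup $C$ such that:
\begin{enumerate}
\item $Y/C$ is a direct product of finite simple groups and $|Y/C|\leq(d!)^l$; and \label{count1}
\item if $X\geq Y$ is a compact subgroup and $K$ is an open, normal subgroup of $X$ with $KY=X\neq KY_l$, then some maximal normal subgroup of $X$ contains both $K$ and $C$. \label{count2}
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z_j$ be the core of $Y_{j+1}$ in $Y_j$, so that $[Y_j:Z_j]\leq d!$. Let $\mathcal M_i$ be the set of maximal normal subgroups $M$ of $Y_i$ for which there is $j$ with
$$
i\leq j<l,\qquad MY_j=Y_i\qquad\text{and}\qquad Z_j\leq M.
$$
Let $C_i$ be the intersection of $Y_i$ and all members of $\mathcal M_i$, so that $C_l=Y_l$. If $M\in\mathcal M_i$, then either $j=i$ and $M\geq Z_i$, or $j>i$ and $M\cap Y_{i+1}\in\mathcal M_{i+1}$. Hence $C_i\geq Z_i\cap C_{i+1}$ and $[Y_i:C_i]\leq d!\,[Y_{i+1}:C_{i+1}]$. Thus $C:=C_0$ satisfies (\ref{count1}).

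Given $X$ and $K$ as in (\ref{count2}), choose $j$ with $KY_j=X\neq KY_{j+1}$. Then $KZ_j$ is a proper normal subgroup of $X$. If $M$ is a maximal normal subgroup containing it, then $M\cap Y\in\mathcal M_0$, and so $M\geq C$.
\end{proof}

Let $W\leq X$ be compact, open subgroups and let $E\leq H$. Say that $(X,E)$ is \emph{$W$-good} if every open, normal subgroup $K$ of $X$ with $KW=X$ satisfies $K(X\cap E)=X$. The point of the next result is that $\nu$ and $W$ do not depend on $E$.

\begin{proposition}
\label{prop:random}
For each $\epsilon>0$ there are $n\geq1$, a finitely supported probability measure $\nu$ on the product set $\Delta^{2n-1}$, and an open subgroup $W\leq U$ contained in $\cj\omega U$ for all $\omega$ in the support of $\nu$, such that
$$
\nu\left\{\omega\mid(\cj\omega U,E)\text{ is not $W$-good}\right\}\leq\epsilon
$$
for every $6n$-accessible subgroup $E$.
\end{proposition}
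\begin{proof}
Put $\theta=1-1/|T|$. Choose $n$ so large that $Q:=(d!)^{6n}$ satisfies $\theta^n\log_2Q<\epsilon/2$, and then choose $m_0$ with $nQ/m_0<\epsilon/2$. Let $w_1,\dots,w_n\in T$ and $a_1,\dots,a_{n-1}\in\{1,\dots,m_0\}$ be independent and uniformly distributed, and put
$$
p_j=w_1\gamma_{a_1}w_2\cdots\gamma_{a_{j-1}}w_j\quad\text{and}\quad X_j=\cj{p_j}U.
$$
Let $\nu$ be the distribution of $p_n$. Let $Y\leq U$ be an open subgroup contained in all possible values of $X_n$, and let $W_1\geq W_2\geq\cdots$ be a base of open, normal subgroups of $Y$.

Suppose that no $W_k$ has the required property, and let $E_k$ witness the failure of $W_k$. The index $k$ will be restricted to successively smaller infinite sets. First, it may be supposed that the set $\Omega$ of those $\omega$ in the support of $\nu$ for which $(\cj\omega U,E_k)$ is not $W_k$-good is independent of $k$. Then $\nu(\Omega)>\epsilon$.

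\emph{Passing to a receding quotient.} Since $E_k$ is $6n$-accessible, there is a chain as in Lemma~\ref{lem:count} with $l=6n$ and $Y_l\leq E_k$. Let $C_k$ be the subgroup given by that lemma. It may be supposed that all $Y/C_k$ are isomorphic to one group $\tilde D$, with quotient maps $\pi_k:Y\to\tilde D$. By a diagonal argument, it may also be supposed that for each $i$ the normal subgroup $\pi_k(W_i)$ is eventually constant in $k$. These eventual values decrease with $i$, and so equal one normal subgroup $D$ for all $i$ from some $i_0$ on. Then $D$ is a direct product of finite simple groups, $|D|\leq Q$, and the maps $\pi_k|_{W_{i_0}}$, for large $k$, form a receding quotient with target $D$.

For each maximal normal subgroup $M$ of $D$, let $H_M$ be the stabilizer of the simple receding quotient obtained by composing with $D\to D/M$. There are at most $|D|\leq Q$ such subgroups $M$. It is claimed that
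\begin{equation}
\label{eq:bad}
\text{for each $\omega\in\Omega$ there is $M$ with $\cj\omega U\leq H_M$.}
\end{equation}
Indeed, put $X=\cj\omega U$. For each $k$ there is an open $K\triangleleft X$ with $KW_k=X\neq K(X\cap E_k)$. Lemma~\ref{lem:count}(\ref{count2}) therefore gives a continuous homomorphism $\psi_k$ from $X$ to a finite simple group that is trivial on $C_k$ and surjective on $W_k$. Its restriction to $Y$ may be identified with $\pi_k$ followed by $\tilde D\to\tilde D/\tilde M$, for a maximal normal subgroup $\tilde M$. Since $\Omega$ is finite, a last restriction of $k$, made before the groups $H_M$ are defined, ensures that $\tilde M$ depends only on $\omega$. For large $k$ we have $\pi_k(W_k)\leq D$, so that $D\tilde M=\tilde D$ and $M=D\cap\tilde M$ is a maximal normal subgroup of $D$. The corresponding receding quotient consists of restrictions of the homomorphisms $\psi_k$, and so each $x\in X$ stabilizes it, with $c_k=\psi_k(x)$. This proves (\ref{eq:bad}).

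If $X_n\leq H_M$ for some $M$, then one of the following events occurs:
\begin{enumerate}
\item[(a)] there are $j<n$ and $M$ with $X_j\not\leq H_M$ and $X_{j+1}\leq H_M$;
\item[(b)] there is $M$ with $X_j\leq H_M$ for every $j\leq n$.
\end{enumerate}
It will be shown that each has probability less than $\epsilon/2$. By (\ref{eq:bad}), this contradicts $\nu(\Omega)>\epsilon$.

\emph{Event} (a). Fix $j$ and $M$, and condition on a value of $p_j$ for which $X_j\not\leq H_M$. By (\ref{eq:pairs}), at most one $a$ satisfies $\cj{p_j}{P_a}\leq H_M$. Since $X_{j+1}\geq\cj{p_j}{P_{a_j}}$, the conditional probability that $X_{j+1}\leq H_M$ is at most $1/m_0$. Hence (a) has probability at most $nQ/m_0$.

\emph{Event} (b). Let $D_j$ be the intersection of $D$ and all those $M$ for which $H_M$ contains $X_1,\dots,X_j$. Thus $\triv=D_0\leq D_1\leq\dots\leq D_n$. Conversely, $H_M$ contains $X_1,\dots,X_j$ for every maximal normal subgroup $M\geq D_j$. For, if $D/M$ is not abelian, then $M$ is one of the subgroups being intersected. If $D/M$ has prime order $p$, then the map $D\to D/M\cong\ZZ/p\ZZ$ is a linear combination of maps to $\ZZ/p\ZZ$ whose kernels are among those subgroups, and the condition for stabilizing passes to linear combinations.

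Condition on all variables that precede $w_j$ and write $D_j(w)$ for the value of $D_j$ when $w_j=w$. If some $M$ contained $D_j(w)$ for every $w\in T$, then a conjugate of $H_M$ would contain every $\cj wU$, contrary to \textbf{R}. Hence the product of the normal subgroups $D_j(w)$ is $D$, and
$$
[D:D_{j-1}]\leq\prod_{w\in T}[D_j(w):D_{j-1}].
$$
The conditional expectation of $\log_2[D:D_j]$ is therefore at most $\theta\log_2[D:D_{j-1}]$. Since (b) implies that $\log_2[D:D_n]\geq1$, its probability is at most $\theta^n\log_2Q$.
\end{proof}

\subsection{Simultaneous mixing}
For $\gamma\in H$ define the subgroup
$$
\Gamma(\gamma)=\{(x,y)\in U\times U\mid x=\cj\gamma y\}.
$$
Mixing says that, given open subgroups $B$ and $F$ of $U$, $\Gamma(\gamma_m^{\pm1})(B\times F)=U\times U$ for large $m$. In a periodic sequence, however, $B$ and $F$ depend on the neighbouring indices, and it is not possible to choose each index larger than its neighbours. The next lemma deals with this.

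\begin{lemma}
\label{lem:indices}
Consider finitely many equations in positive integer variables $m_1,\dots,m_r$, each of the form
$$
\Gamma(\gamma_{m_j}^{\pm1})(B\times F)=U\times U.
$$
Suppose that, in each equation, $B$ and $F$ are functions of disjoint sets of variables not including $m_j$, and that their values are open, normal subgroups of $U$ with bounded index. Then the equations have a common solution.
\end{lemma}
\begin{proof}
Let `almost all' refer to a fixed non-principal ultrafilter on the positive integers. It suffices to show that each equation holds for almost all $m_1$, for almost all $m_2$, \dots, for almost all $m_r$, with the quantifiers in that order. This is proved by induction on $r$. If $j=r$, it follows from mixing, and if $m_r$ does not occur, it may be omitted. By symmetry, it remains to treat the case when $B$ depends on $m_r$.

Fix the other variables. For each open $W\triangleleft U$, the product $BW$ takes one value, $B^W$, for almost all $m_r$. The subgroups $B^W$ are directed downwards and have bounded index. Hence their intersection $B_\infty$ is one of them, and $B_\infty W=B^W$ for every $W$. Now $\Gamma(\gamma_{m_j}^{\pm1})(\triv\times F)$ is an open subgroup of $U\times U$ that does not depend on $m_r$, and so contains $W\times\triv$ for some open $W\triangleleft U$. The equation thus depends on $B$ only through $BW$, and for almost all $m_r$ it is equivalent to the equation with $B_\infty$ in place of $B$. Since $B_\infty$ depends only on the remaining variables of $B$ and obeys the same index bound, the induction hypothesis applies.
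\end{proof}

\subsection{Proof of Theorem~\ref{thm:free}}
Take $n$, $\nu$ and $W$ from Proposition~\ref{prop:random} with $\epsilon=1/200$. Consider the graph formed by two cycles of length~$5$ with one vertex in common, and write $\bar e$ for the reverse of the oriented edge $e$. Any five consecutive edges of a reduced path in this graph are distinct as unoriented edges.

Assign a positive integer $m(e)=m(\bar e)$ to each unoriented edge. Put $\gamma(e)=\gamma_{m(e)}$ for one of its orientations, and $\gamma(\bar e)=\gamma(e)^{-1}$. Assign also an element $\omega_e$ of the support of $\nu$ to each of the $20$ oriented edges. These integers and elements will be specified below. Put
$$
\lambda(e)=\omega_e\,\gamma(e)\,\omega_{\bar e}^{-1},
$$
so that $\lambda(\bar e)=\lambda(e)^{-1}$. Let $h_1$ and $h_2$ be the products of the labels $\lambda(e)$ around the two cycles, starting from the common vertex.

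For a reduced path $(e_i)_{i\in\ZZ}$, define $t_i$ by $t_0=1$ and $t_{i+1}=t_i\lambda(e_i)$, and put
$$
L_i=\cj{t_i\omega_{e_i}}U,\qquad R_i=\cj{t_{i+1}\omega_{\bar e_i}}U,\qquad U_i=L_i\cap R_i,\qquad W_i=\cj{t_i}W.
$$
Then $W_i\leq R_{i-1}\cap L_i$. Let $\hat B_i$ be the core of $W_i\cap U_{i-1}\cap U_{i-2}$ in $L_i$, and let $\hat F_i$ be the core of $W_{i+1}\cap U_{i+1}\cap U_{i+2}$ in $R_i$. Reversing the path reverses $(U_i)$ and interchanges $L$ with $R$ and $\hat B$ with $\hat F$.

\emph{The choice of the integers.} Conjugating $L_i$ and $R_i$ back to $U$ by the elements that define them identifies the diagonal copy of $U_i$ in $L_i\times R_i$ with $\Gamma(\gamma(e_i))$. It identifies $\hat B_i$ and $\hat F_i$ with open, normal subgroups $B$ and $F$ of $U$, whose indices are bounded independently of the integers $m(e)$ because $\Delta$ has bounded displacement. Once $e_{i-2},\dots,e_{i+2}$ and the elements $\omega_e$ are given, $B$ depends only on $m(e_{i-1})$ and $m(e_{i-2})$, and $F$ only on $m(e_{i+1})$ and $m(e_{i+2})$. There are finitely many possibilities for these edges and elements. By Lemma~\ref{lem:indices}, the integers may thus be fixed so that
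$$
U_i\longrightarrow L_i/\hat B_i\times R_i/\hat F_i
$$
is surjective for every reduced path, every $i$ and \emph{every} choice of the $\omega_e$. With $B_i=U_i\cap\hat B_i$ and $F_i=U_i\cap\hat F_i$, this gives
\begin{equation}
\label{eq:onto}
U_i\hat B_i=L_i,\qquad U_i\hat F_i=R_i\qquad\text{and}\qquad B_iF_i=U_i.
\end{equation}

In particular, \textbf{L1} holds. Moreover, $U_i\not\leq U_{i+1}$. For otherwise (\ref{eq:onto}) would give $W_{i+1}\leq R_i=U_i\hat F_i\leq U_{i+1}$, and then $L_{i+1}=U_{i+1}\hat B_{i+1}\leq U_{i+1}\leq R_{i+1}$, contrary to (\ref{eq:moves}).

\emph{The choice of the elements.} Let the $\omega_e$ be independent with distribution $\nu$, and consider the condition that
\begin{equation}
\label{eq:good}
(R_i,\,U_{i+1}\cap U_{i+2})\text{ is $W_{i+1}$-good.}
\end{equation}
After conjugating by $t_{i+1}^{-1}$, it says that $(\cj{\omega_{\bar e_i}}U,E)$ is $W$-good, where $E$ is the intersection of the conjugates of $U$ by four initial segments of
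$$
\omega_{e_{i+1}}\gamma(e_{i+1})\,\omega_{\bar e_{i+1}}^{-1}\,\omega_{e_{i+2}}\gamma(e_{i+2})\in\Delta^{6n-1}.
$$
The subgroup $E$ is $6n$-accessible and independent of $\omega_{\bar e_i}$, and so the condition fails with probability at most $1/200$. It depends on the path only through $(e_i,e_{i+1},e_{i+2})$, and there are at most $20\cdot3\cdot3=180$ such triples. The $\omega_e$ may therefore be fixed so that (\ref{eq:good}) holds for every reduced path and every $i$.

\emph{Verification of} \textbf{L2}. Let $K\triangleleft U_i$ satisfy $KU_{[i,i+1]}=U_i$, and put
$$
Y=R_i\cap U_{i+1},\qquad Y'=Y\cap U_{i+2}\qquad\text{and}\qquad C=Y\cap F_{i+1}.
$$
By (\ref{eq:onto}), $K\hat F_i$ is an open, normal subgroup of $R_i$ and $K\hat F_iY=R_i$. Since $C\triangleleft Y$, the subgroup $K'=K\hat F_iC$ is normal in $R_i$ too. Next, $B_{i+1}\leq W_{i+1}\cap U_{i+1}\leq Y$ and $F_{i+1}B_{i+1}=U_{i+1}$, whence $Y=CB_{i+1}$. Therefore $K'W_{i+1}=R_i$, and (\ref{eq:good}) gives $K'Y'=R_i$. Both $\hat F_i$ and $C$ lie in $Y'$, and so $KY'=R_i$. Intersecting with $U_i$ yields $KU_{[i,i+2]}=U_i$. The second implication in \textbf{L2} is the first one for the reversed path.

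Thus $(U_i)$ is linked for every reduced path. A non-empty, cyclically reduced word $h$ in $h_1^{\pm1},h_2^{\pm1}$ determines a periodic reduced path, with period $l$ say, for which $t_{i+l}=ht_i$. Theorem~\ref{thm:criterion} gives $s_G(\iota(h)^{-1})>1$. Every non-empty reduced word is conjugate to the inverse of such a word, and the proof is complete. \qed

\section{Nubs in Simple Groups}
\label{sec:simple}

It remains to derive \textbf{M} and \textbf{R} from the presence of a non-trivial nub.

\subsection{Mixing sequences from nubs}
The first step is to mix a single nub while leaving its cosets almost fixed.

\begin{lemma}
\label{lem:stir}
Let $A\leq H$ normalize the compact, open subgroup $V$, and put $N=\nub(A)$. For each open subgroup $W\leq V$ there is $\delta\in A$ such that
$$
\cj\delta{(yzW)}\cap yW\neq\emptyset\quad\text{for all }y\in V\text{ and }z\in N.
$$
\end{lemma}
\begin{proof}
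It may be supposed that $W\triangleleft V$. By compactness, there is an $A$-stable, open $V'\triangleleft V$ with $N\leq V'\leq NW$. Let $A_0$ be the finite index subgroup of $A$ that acts trivially on $V/V'$.

Let $\mathcal X$ be the finite set of irreducible characters of $V$ whose kernels contain $W$ but not $N$. Each has an infinite $A$-orbit, since otherwise the kernels in its orbit would intersect in an $A$-stable, open subgroup not containing $N$. Hence each has an infinite $A_0$-orbit. A finite set all of whose points have infinite orbits is disjoint from one of its translates, \cite[Lemma~2.3]{Neu}, and so there is $\delta\in A_0$ with $\delta\mathcal X\cap\mathcal X=\emptyset$. Then every irreducible character whose kernel contains $W\,\cj\delta W$ has $N$ in its kernel, that is, $N\leq W\,\cj\delta W$. For $y\in V$ and $z\in N$ it follows that
$$
y^{-1}\,\cj\delta{(yz)}\in V'\leq W\,\cj\delta W,
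$$
which is the claim.
\end{proof}

\begin{proposition}
\label{prop:mixing}
Let $H$ be metrizable and let $A_1,\dots,A_r\leq H$ normalize compact, open subgroups $V_1,\dots,V_r$ respectively. Put $V_0=\bigcap_iV_i$. If the product of the subgroups $\nub(A_i)\cap V_0$ is open, then $H$ satisfies {\bf M}.
\end{proposition}
\begin{proof}
Let $J_k$ be the product of the first $k$ of these normal subgroups of $V_0$. It is claimed that for each open $W\triangleleft V_0$ there is $\gamma\in A_k\cdots A_1$ such that $\cj\gamma{(yzW)}$ meets $yW$ for all $y\in V_0$ and $z\in J_k$. When $k=0$, take $\gamma=1$.

For $k\geq1$, choose $\delta\in A_k$ for $W$ by Lemma~\ref{lem:stir}. Choose an open $W'\triangleleft V_0$ such that $W'$ and $\cj\delta{W'}$ lie in $W$, and let $\gamma'$ be given by the claim for $k-1$ and $W'$. Write $z=z_kz'$ with $z_k\in\nub(A_k)\cap V_0$ and $z'\in J_{k-1}$. There is $x\in yz_kW$ with $\cj\delta x\in yW$, and there is $x'\in xz'W'\subset yzW$ with $\cj{\gamma'}{x'}\in xW'$. Then $\cj{\delta\gamma'}{x'}\in yW$, which proves the claim.

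Taking $k=r$ and letting $W$ run through a decreasing base produces a sequence in $A_r\cdots A_1$ that mixes $J_r$. This set has bounded displacement because each $A_i$ does.
\end{proof}

\subsection{Joining conjugates}
The next lemma is of a kind found in \cite{CRW2}. A proof is included for the form required here.

\begin{lemma}
\label{lem:join}
Let $G\in\mathcal S$, let $V\leq G$ be compact and open, and let $N\neq\triv$ be a closed, normal subgroup of $V$. Then there are conjugates $(V_1,N_1),\dots,(V_r,N_r)$ of the pair $(V,N)$, including $(V,N)$ itself, such that $G$ commensurates the compact subgroup
$$
J=(N_1\cap V_0)\cdots(N_r\cap V_0),\quad\text{where }V_0=\textstyle\bigcap_iV_i.
$$
\end{lemma}
\begin{proof}
The normal closure of $N$ is dense and $G$ is compactly generated. Hence $G$ is generated by $V$ and finitely many conjugates $N_i$ of $N$. Each conjugate of $(V,N)$ has open stabilizer, and so the list may be enlarged to one that contains $(V,N)$ and is permuted by $V$. Then $V$ normalizes $V_0$ and $J$.

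Let $x\in N_i$ and let $W\leq V_0$ be an open, normal subgroup of $V_i$. For $y\in J\cap W$, the commutator $xyx^{-1}y^{-1}$ belongs to $N_i\cap W\leq J\cap W$. Hence $N_i$ normalizes $J\cap W$ and commensurates $J$. A generating set of $G$ thus commensurates $J$.
\end{proof}

\subsection{The main theorems}

\begin{theorem}
\label{thm:main}
Let $G$ be a compactly generated, topologically simple, totally disconnected, locally compact group. Suppose that $g\in G$ normalizes a compact, open subgroup and that $\nub(g)\neq\triv$. Then $G$ has a discrete free subgroup of rank~$2$ in which every non-identity element $h$ satisfies $s_G(h)>1$.
\end{theorem}
\begin{proof}
Let $g$ normalize $V$ and put $N=\nub(g)$. Then $N$ is infinite by Theorem~\ref{thm:known}(\ref{known2}), and so $G\in\mathcal S$. The abstract normal closure $D$ of $N$ is dense and hence meets $gV$. All elements of $gV$ have nub $N$, see Subsection~\ref{sec:flat}, and so it may be supposed that $g\in D$. Take $(V_i,N_i)$, $V_0$ and $J$ from Lemma~\ref{lem:join}, and let $g_i\in D$ be corresponding conjugates of $g$, so that $N_i=\nub(g_i)$.

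Since $G$ commensurates $J$, it carries a group topology in which $J$, with its given topology, is open. Denote this topological group by $H$. It is non-discrete and metrizable, and the identity map $H\to G$ is continuous. By Theorem~\ref{thm:free}, it suffices to verify \textbf{M} and \textbf{R} for $H$.

Each $N_i$ is compact in $H$, with unchanged topology, because $N_i\cap V_0\leq J$. Furthermore,
\begin{equation}
\label{eq:open}
(N_1\cap W)\cdots(N_r\cap W)\text{ is open in $H$ for every open }W\triangleleft J.
\end{equation}
For this product is closed and normal in $J$, and the quotient of $J$ by it is a product of $r$ finite, normal subgroups.

\emph{Condition} \textbf{M}. The contraction groups of $g_i$ and $g_i^{-1}$ in $H$ lie in their contraction groups in $G$, and hence in $N_i$. By Theorem~\ref{thm:known}(\ref{known1}), $s_H(g_i)=s_H(g_i^{-1})=1$, and so $g_i$ normalizes a compact, open subgroup of $H$. By Theorem~\ref{thm:known}(\ref{known2}), its nub in $H$ contains $N_i$. Now (\ref{eq:open}) shows that Proposition~\ref{prop:mixing} applies to the groups $\langle g_i\rangle$.

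\emph{Condition} \textbf{R}. Let $U$ be a compact, open subgroup of $H$. Its abstract normal closure $D'$ is dense in $G$ and so contains some $g'\in gV$. By Theorem~\ref{thm:known}(\ref{known3}), each element of $N=\nub(g')$ has the form $(x^{-1}g'x)g'^{-1}$, and therefore lies in $D'$. Hence $D\leq D'$, and finitely many conjugates of $U$ generate a group containing $g_1,\dots,g_r$. It remains to show that no simple receding quotient $(q_k)$ of $H$ is stabilized by all the~$g_i$.

Suppose that one is, and let $\Sigma$ be its target. Then there is an open $W\triangleleft J$ such that, for each $i$ and all large $k$, there is $c=c_{i,k}\in\Sigma$ with $q_k(\cj{g_i}x)=\cj c{q_k(x)}$ for $x\in W$. By Lemma~\ref{lem:Lang}, there is an open $W'\triangleleft J$, contained in $W$, such that for each $i$ every element of $N_i\cap W'$ has the form $x^{-1}\,\cj{g_i}x$ with $x\in N_i\cap W$. Thus
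$$
q_k(N_i\cap W')\subset\{\sigma^{-1}\,\cj c\sigma\mid\sigma\in\Sigma\}.
$$
The right side is a proper subset of $\Sigma$, because the centralizer of $c$ is non-trivial and is mapped to $1$. For large $k$, the left side is a normal subgroup of $q_k(W')=\Sigma$, and is therefore trivial. Hence $q_k$ vanishes on $(N_1\cap W')\cdots(N_r\cap W')$ for all large $k$. This subgroup is open by (\ref{eq:open}), which contradicts the definition of a receding quotient.
\end{proof}

\begin{corollary}
\label{cor:equivalent}
A compactly generated, topologically simple, totally disconnected, locally compact group is uniscalar if and only if it is anisotropic.
\end{corollary}
\begin{proof}
If the group is uniscalar, then each element $g$ normalizes a compact, open subgroup, and $\con(g)\leq\nub(g)=\triv$ by Theorem~\ref{thm:main}. The converse follows from Theorem~\ref{thm:known}(\ref{known1}).
\end{proof}

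\begin{corollary}
\label{cor:core}
Let $G\neq\triv$ be a compactly generated, totally disconnected, locally compact group whose Tits core is dense. Then $G$ is not uniscalar.
\end{corollary}
\begin{proof}
An open, normal subgroup contains every contraction group. Hence $G$ has no non-trivial discrete quotient, and consequently no non-trivial compact quotient. By \cite[Theorem~A]{CM11}, a compactly generated, locally compact group with no infinite discrete quotient has a closed, cocompact, normal subgroup that is either connected and soluble or has a non-compact, topologically simple quotient. That subgroup must here be $G$, and so $G$ has a topologically simple quotient. The quotient has a non-trivial contraction group and, by Corollary~\ref{cor:equivalent}, is not uniscalar. Since quotients of uniscalar groups are uniscalar, $G$ is not uniscalar either.
\end{proof}

A subgroup may have non-trivial nub even though none of its elements does, as happens when an infinite torsion group $A$ acts by shifts on $F^A$. This possibility is covered when $G$ has no proper, dense, normal subgroup.

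\begin{theorem}
\label{thm:abstract}
Let $G$ be a compactly generated, totally disconnected, locally compact group that is simple as an abstract group. Suppose that $A\leq G$ normalizes a compact, open subgroup and that $\nub(A)\neq\triv$. Then the conclusion of Theorem~\ref{thm:main} holds.
\end{theorem}
\begin{proof}
Since $\nub(A)\neq\triv$, the group $G$ is not discrete and belongs to $\mathcal S$. The following fact, for which compare \cite{CRW2}, will be used: a non-trivial, compact, commensurated subgroup $C$ with open normalizer is open. Indeed, $C$ has countably many conjugates and they generate $G$. Any finite product of them is covered by finitely many cosets of $C$, so that $C$ has countable index and is open by Baire's Theorem. In particular, no non-trivial finite subgroup has open normalizer.

Hence $\nub(A)$ is infinite, and the subgroup $J$ obtained from it by Lemma~\ref{lem:join} is open. Proposition~\ref{prop:mixing}, applied to conjugates of $A$, shows that $G$ satisfies \textbf{M}.

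Any compact, open subgroup has finitely many conjugates that generate $G$. For \textbf{R}, it thus suffices to show that $G$ stabilizes no simple receding quotient $q_k:Y\to\Sigma$. Suppose that it does, and let $S$ be a finite symmetric set with $G=\langle S,Y\rangle$. There are $k_0$ and an open $W\leq Y$ such that $C=\bigcap_{k\geq k_0}\ker q_k$ satisfies $\cj x{(C\cap W)}\leq C$ for all $x\in S$. Hence $C$, which is normal in $Y$, is commensurated by $G$. It is not open because $(q_k)$ is receding, and so it is trivial. Then $Y$ is a profinite group that is residually $\Sigma$, and is therefore a Cartesian power of $\Sigma$. Such a group has a non-trivial, finite, normal subgroup, which has been excluded. Thus \textbf{R} holds, and Theorem~\ref{thm:free} applies with $H=G$.
\end{proof}

\begin{remark}
{\it(a)\/} Theorem~\ref{thm:abstract} shows that, if $G\in\mathcal S$ is abstractly simple and uniscalar, then the whole normalizer of any compact, open subgroup normalizes arbitrarily small compact, open subgroups.\\
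{\it(b)\/} A finitely generated profinite group has a base of open, characteristic subgroups. The hypotheses of Theorems~\ref{thm:main} and~\ref{thm:abstract} therefore never hold when the compact, open subgroups of $G$ are topologically finitely generated. Theorem~\ref{thm:criterion} has no such restriction, but a source of linked sequences other than mixing would be needed to apply it to those groups.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BW} U.~Baumgartner and G.~A.~Willis, \emph{Contraction groups and scales of automorphisms of totally disconnected locally compact groups}, Israel J. Math. \textbf{142} (2004), 221--248.

\bibitem{BM} M.~Bhattacharjee and D.~Macpherson, \emph{Strange permutation representations of free groups}, J. Aust. Math. Soc. \textbf{74} (2003), 267--285.

\bibitem{CM11} P.-E.~Caprace and N.~Monod, \emph{Decomposing locally compact groups into simple pieces}, Math. Proc. Cambridge Philos. Soc. \textbf{150} (2011), 97--128.

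\bibitem{CM18} P.-E.~Caprace and N.~Monod, \emph{Future directions in locally compact groups: a tentative problem list}, in New Directions in Locally Compact Groups, London Math. Soc. Lecture Note Ser. 447, 2018; arXiv:1801.05187.

\bibitem{CRW14} P.-E.~Caprace, C.~D.~Reid and G.~A.~Willis, \emph{Limits of contraction groups and the Tits core}, J. Lie Theory \textbf{24} (2014), 957--967.

\bibitem{CRW1} P.-E.~Caprace, C.~D.~Reid and G.~A.~Willis, \emph{Locally normal subgroups of totally disconnected groups. Part~I: General theory}, Forum Math. Sigma \textbf{5} (2017), e11.

\bibitem{CRW2} P.-E.~Caprace, C.~D.~Reid and G.~A.~Willis, \emph{Locally normal subgroups of totally disconnected groups. Part~II: Compactly generated simple groups}, Forum Math. Sigma \textbf{5} (2017), e12.

\bibitem{CW} P.-E.~Caprace and G.~A.~Willis, \emph{A totally disconnected invitation to locally compact groups}, Proc. Int. Cong. Math. 2022, Vol.~3, 1554--1576.

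\bibitem{Gl} G.~Glauberman, \emph{Isomorphic subgroups of finite $p$-groups.~I}, Canad. J. Math. \textbf{23} (1971), 983--1022.

\bibitem{KW} A.~Kepert and G.~A.~Willis, \emph{Scale functions and tree ends}, J. Aust. Math. Soc. \textbf{70} (2001), 273--292.

\bibitem{Neu} P.~M.~Neumann, \emph{The structure of finitary permutation groups}, Arch. Math. (Basel) \textbf{27} (1976), 3--17.

\bibitem{Reid} C.~D.~Reid, \emph{Dynamics of flat actions on totally disconnected, locally compact groups}, New York J. Math. \textbf{22} (2016), 115--190.

\bibitem{Sims} C.~C.~Sims, \emph{Graphs and finite permutation groups}, Math. Z. \textbf{95} (1967), 76--86.

\bibitem{Tits} J.~Tits, \emph{Sur le groupe des automorphismes d'un arbre}, in Essays on Topology and Related Topics, Springer, 1970, 188--211.

\bibitem{Wi94} G.~A.~Willis, \emph{The structure of totally disconnected, locally compact groups}, Math. Ann. \textbf{300} (1994), 341--363.

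\bibitem{Wi01} G.~A.~Willis, \emph{Further properties of the scale function on a totally disconnected group}, J. Algebra \textbf{237} (2001), 142--164.

\bibitem{Wi07} G.~A.~Willis, \emph{Compact open subgroups in simple totally disconnected groups}, J. Algebra \textbf{312} (2007), 405--417.

\bibitem{Nub} G.~A.~Willis, \emph{The nub of an automorphism of a totally disconnected, locally compact group}, Ergodic Theory Dynam. Systems \textbf{34} (2014), 1365--1394; arXiv:1112.4239.

\end{thebibliography}

\end{document}
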